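\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\HT}{\operatorname{ht}}
\newcommand{\rcp}{\operatorname{rcp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title[Entropy with arbitrary amalgamation]{Topological entropy of free
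product automorphisms with amalgamation over an arbitrary exact
C$^*$--algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Brown--Voiculescu entropy is computed for a class of automorphisms of
reduced free products amalgamated over any exact C$^*$--algebra $B$. In
particular, all free permutations have entropy zero, which answers a question
of Dykema. For separable $B$, an automorphism outside this class acquires
infinite entropy when a suitable free shift is adjoined to it. It follows that
the maximum formula of Brown, Dykema and Shlyakhtenko fails over every infinite
dimensional separable $B$. Their question on the entropy of split extensions is
also answered in the negative.
\end{abstract}

\maketitle

\section*{\S1. Introduction.}

Voiculescu~\cite{V} carried topological entropy over to automorphisms of nuclear
C$^*$--algebras by measuring how fast completely positive approximations must
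grow along an orbit. Brown~\cite{Br} then showed that exactness is all the
definition requires. We write $\HT(\alpha)$ for the resulting invariant. Since
exactness passes to reduced amalgamated free products~\cite{D1}, one may ask for
the entropy of an automorphism that permutes the factors of such a product.

Brown and Choda~\cite{BC} found that the free shifts of $\mathcal O_\infty$ and
$C^*_r(F_\infty)$ have entropy zero. Dykema~\cite[Theorem 1]{D2} obtained entropy
zero for all automorphisms that permute the factors compatibly with the
conditional expectations, provided the factors and the amalgam $B$ are finite
dimensional. He asked~\cite[Question 11]{D2} whether a free permutation of copies
of any exact C$^*$--algebra, amalgamated over any subalgebra, has entropy zero.
Related computations appear in~\cite{Ch} and~\cite{DS}.

The strongest earlier result known to us is that of Brown, Dykema and
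Shlyakhtenko~\cite{BDS}. For arbitrary exact factors and finite dimensional $B$,
they proved
\begin{equation}\label{max}
\HT(\alpha_1*\alpha_2)=\max\bigl(\HT(\alpha_1),\HT(\alpha_2)\bigr),
\end{equation}
and deduced that free shifts defined by states have entropy zero. They
considered an extension to arbitrary $B$ likely, provided that the entropy of an
equivariantly split extension never exceeds the larger of the entropies of the
ideal and the quotient. Whether this is so is~\cite[Question 1.1]{BDS}.

In this paper neither $B$ nor the factors need be finite dimensional.
Theorem~\ref{main} computes the entropy, for any permutation of the factors,
under two hypotheses that hold automatically when $\dim B<\infty$. It contains
both~\cite[Theorem 1]{D2} and~\eqref{max}, and it answers Dykema's question
affirmatively (Corollary~\ref{zefp}). For separable $B$ the hypotheses are sharp
in the following sense. If they hold, adjoining an infinite cycle of factors
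never changes the entropy; if either fails, adjoining a suitable one makes the
entropy infinite (Theorem~\ref{converse}). We deduce that a separable $B$
satisfies~\eqref{max} for all $\alpha_1,\alpha_2$ if and only if it is finite
dimensional (Corollary~\ref{iff}), and that the answer
to~\cite[Question 1.1]{BDS} is no (Corollary~\ref{split}).

The upper bound adapts three known devices: the truncation in word length
of~\cite[3.1]{D1}, the splitting by an almost central element
of~\cite[Lemma 3.1]{BDS}, and the cut--off of polynomial rank
of~\cite[Lemma 3.4]{BDS}, which its authors trace to Voiculescu. The additional
ingredient is the lifting of approximate intertwiners along conditional
expectations. The lower bound uses property~(T) to obstruct finite dimensional
approximation, an idea found in Wassermann's work~\cite{W}.

All statements and proofs are in the next section, which closes with two open
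questions.

\section*{\S2. Entropy over an Arbitrary Amalgam.}

Throughout, $B$ is a unital exact C$^*$--algebra. A \emph{pair over $B$} is a
unital exact C$^*$--algebra $D$ containing $B$ unitally, together with a
conditional expectation $\psi:D\to B$ having faithful GNS representation.
Representations are unital and are named by their Hilbert spaces. Tensor
products of C$^*$--algebras are minimal. An automorphism is \emph{almost
periodic} if all its orbits are precompact in norm. For an operator $y:H\to H'$
between representations of a C$^*$--algebra and a subset $\Omega$ of that
algebra, put
\[ [y]_\Omega=\sup_{a\in\Omega}\|ay-ya\|. \]

Let $\psi:D\to B$ be any conditional expectation, and write
$E=L^2(D,\psi)=B\oplus E^\circ$. A representation $H$ of $B$ induces the
representation $E\otimes_BH=H\oplus(E^\circ\otimes_BH)$ of $D$. A \emph{lift} of
a contraction $y:H\to H'$ between representations of $B$ is a contraction
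$E\otimes_BH\to E\otimes_BH'$ of the form $Y=y\oplus Y^\circ$. For
$F\subseteq B$ and $\Omega\subseteq D$, we say that $(F,\eps)$ \emph{controls}
$(\Omega,\delta)$ if every such contraction $y$ with $[y]_F\le\eps$ has a lift
$Y$ with $[Y]_\Omega\le\delta$. A bounded set $\Omega\subseteq D$ is
\emph{$\psi$--controlled} if, for every $\delta>0$, there are a finite set
$F\subseteq B$ and $\eps>0$ such that $(F,\eps)$ controls $(\Omega,\delta)$.

\begin{theorem}\label{main}
Let $(A_\iota,\phi_\iota)_{\iota\in I}$ be a nonempty family of pairs over $B$,
with reduced amalgamated free product $(A,\phi)$. Let $\sigma$ be a permutation
of $I$, let $\beta\in\Aut(B)$, and let $\alpha_\iota:A_\iota\to A_{\sigma(\iota)}$
be $*$--isomorphisms that extend $\beta$ and satisfy
$\phi_{\sigma(\iota)}\circ\alpha_\iota=\beta\circ\phi_\iota$. Let $\alpha$ be the
automorphism of $A$ extending all the $\alpha_\iota$. Denote by $I_{\rm per}$ the
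set of periodic points of $\sigma$. For $\iota\in I_{\rm per}$ of period
$p(\iota)$, let $\gamma_\iota$ be the restriction of $\alpha^{p(\iota)}$ to
$A_\iota$. Suppose that
\begin{itemize}
\item[(a)] $\beta$ is almost periodic;
\item[(b)] for every $\iota\in I_{\rm per}$ and every finite
$\omega\subseteq A_\iota$, the set $\bigcup_{j\in\ZZ}\gamma_\iota^j(\omega)$ is
$\phi_\iota$--controlled.
\end{itemize}
Then, with the empty supremum read as zero,
\begin{equation}\label{formula}
\HT(\alpha)=\sup_{\iota\in I_{\rm per}}\frac{\HT(\gamma_\iota)}{p(\iota)}.
\end{equation}
\end{theorem}

\begin{proof}
We first recall some facts from~\cite{Br}. For a finite subset $\omega$ of an
exact C$^*$--algebra $C\subseteq\cL(H_0)$, the number $\rcp(\omega,\delta)$ is the
least rank of a finite dimensional C$^*$--algebra $N$ admitting completely
positive contractions $\Phi:C\to N$ and $\Psi:N\to\cL(H_0)$ with
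$\|\Psi\Phi(x)-x\|<\delta$ for $x\in\omega$. It does not depend on the faithful
representation or, by Arveson's extension theorem, on the ambient algebra.
Writing $\omega^{(n)}=\bigcup_{0\le j<n}\alpha^j(\omega)$, one has
\[ \HT(\alpha)=\sup_{\omega,\delta}\ \limsup_{n\to\infty}
\frac1n\log\rcp(\omega^{(n)},\delta). \]
Entropy does not increase on restriction to an invariant subalgebra, and
$\HT(\alpha^p)=p\HT(\alpha)$ for $p\ge1$. This gives the inequality $\ge$
in~\eqref{formula}.

The other inequality takes four steps. We use the following consequence of
polynomial approximation.
\begin{itemize}
\item[(FC)] Given a continuous function $f$ on a compact interval and $\eps>0$,
there is $\eta>0$ such that $\|[a,f(T)]\|\le\eps$ whenever $a$ is a contraction,
$T$ is self--adjoint with spectrum in the interval, and $\|[a,T]\|\le\eta$.
\end{itemize}

\step{Step 1. Rank in terms of intertwiners.}
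Let $\Omega$ be a bounded subset of a unital exact C$^*$--algebra $C$. Define
$d_C(\Omega,\delta)$ to be the least dimension of a subspace $L$ of a
representation $K$ of $C$ with the following property: for every representation
$H$ of $C$ there are a Hilbert space $X$ and an isometry $V:H\to K\otimes X$,
with range in $L\otimes X$, such that $[V]_\Omega\le\delta$. For a finite set
$\omega$ of contractions, put
$\omega^\sharp=\{1\}\cup\omega\cup\{x^*x\mid x\in\omega\}$. We claim that, for
$0<\delta<1$,
\begin{equation}\label{compare}
\rcp(\omega,2\delta)\le d_C(\omega,\delta),\qquad
d_C(\omega,4\sqrt\delta)\le\rcp(\omega^\sharp,\delta).
\end{equation}
For the first inequality, let $\Phi$ be compression to $L$ and let
$\Psi(T)=V^*(T\otimes1)V$. This uses $V$ for only one faithful $H$.

For the second, take $\Phi$ and $\Psi$ realizing $r=\rcp(\omega^\sharp,\delta)$.
We may assume $N=M_r$. Write $\Phi=S^*(\cdot)S$, where $S$ is a contraction from
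$\CC^r$ into a representation $K$, and let $L=S\CC^r$. Any representation
$C\to\cL(H)$ extends to a unital completely positive map on $\cL(H_0)$. The
composition of this map with $\Psi$ has the form $W^*(\cdot\otimes1)W$ for a
contraction $W:H\to\CC^r\otimes X$. The contraction $V_0=(S\otimes1)W$ satisfies
$\|V_0^*xV_0-x\|<\delta$ for $x\in\omega^\sharp$. Expanding the product, we get
$(xV_0-V_0x)^*(xV_0-V_0x)\le3\delta$ for $x\in\omega$. The isometry
$V=V_0|V_0|^{-1}$ is within $\delta$ of $V_0$, so
$[V]_\omega\le\sqrt{3\delta}+2\delta\le4\sqrt\delta$. This
proves~\eqref{compare}.

Consequently $d_C$ may replace $\rcp$ in the definition of entropy, and
$d_C(\Omega,\delta)<\infty$ for precompact $\Omega$. The Leibniz rule for
$a\mapsto aV-Va$ shows that, when $d_C$ is used, it suffices to let $\omega$ range
over finite subsets of a self--adjoint generating set. By~\eqref{compare} again,
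we need only bound the growth of $\rcp(\omega^{(n)},\delta)$ for finite
self--adjoint sets $\omega$ of contractions in $\bigcup_\iota A_\iota$.

\step{Step 2. Precompact sets are controlled, for every conditional expectation.}
It suffices to treat a finite set $\Omega\subseteq D$. Let
$E=L^2(D,\psi)=B\oplus E^\circ$. Consider the operators $RR^*$, where
$R:B^N\to E$ is an adjointable contraction of the form $1\oplus R^\circ$ with
$R^\circ:B^{N-1}\to E^\circ$, and $N$ is arbitrary. They form a convex set
containing an approximate unit of $\cK(E)$. Such a set contains a quasicentral
approximate unit~\cite{A}. Hence we may fix $R$ with $\|[a,RR^*]\|\le\delta/2$
for all $a\in\Omega$.

Given a contraction $y:H\to H'$, let $y_N=y\oplus\cdots\oplus y$ ($N$ summands).
Then $Y=Ry_NR^*$ is a lift of $y$, where $R$ stands for $R\otimes1$. For
$a\in\Omega$, define $T=(aR,\,R)$ and $T'=(R,\,-a^*R)$ from $B^{2N}$ to $E$. We
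have $aY-Ya=Ty_{2N}T'^*$ and $TT'^*=[a,RR^*]$. Therefore
\[ \|aY-Ya\|=\bigl\|\,|T|\,y_{2N}\,|T'|\,\bigr\|
\le\bigl\|\,|T|y_{2N}-y_{2N}|T|\,\bigr\|\,\|T'\|+\|TT'^*\|. \]
Let $F$ consist of the entries of the matrices $|T|\in M_{2N}(B)$, for
$a\in\Omega$. Then $(F,\eps)$ controls $(\Omega,\delta)$ when $\eps$ is small.

\step{Step 3. A rank estimate for free products.}
We show that for every $\delta>0$ there is an integer $m$, depending only on
$\delta$, with the following property. Let $J\subseteq I$ be finite and nonempty.
For $\iota\in J$ let $\omega_\iota\subseteq A_\iota$ be a finite self--adjoint set
of contractions, and let $\omega=\bigcup_\iota\omega_\iota$. Let
$F_0,\dots,F_m\subseteq B$ be finite sets and let
$0<\eps_0\le\dots\le\eps_m\le1/m$. If
\begin{equation}\label{chain}
(F_j,\eps_j)\text{ controls }(\omega_\iota\cup F_{j+1},\eps_{j+1})
\text{ with respect to }\phi_\iota\qquad(0\le j<m,\ \iota\in J),
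\end{equation}
then
\begin{equation}\label{rank}
\rcp(\omega,\delta)\le(1+3|\omega|)^m
\sum_{\iota\in J}d_{A_\iota}(\omega_\iota\cup F_0,\eps_0).
\end{equation}
The free product of a subfamily embeds in $A$ (see~\cite[Theorem 1.3]{BD}), so we
may assume $J=I$. The integer $m$ will be chosen at the end.

Write $E_\iota=L^2(A_\iota,\phi_\iota)=B\oplus E_\iota^\circ$. For a word
$w=\iota_1\cdots\iota_l$, put
$E_w^\circ=E_{\iota_1}^\circ\otimes_B\cdots\otimes_BE_{\iota_l}^\circ$, with
$E_\emptyset^\circ=B$. A word is \emph{reduced} if adjacent letters differ. Given
representations $M_\iota$ of the $A_\iota$, possibly zero, form
\[ \cH=\bigoplus_{w\iota\text{ reduced}}E_w^\circ\otimes_BM_\iota. \]
This is a representation of $A$, namely the direct sum of those induced from the
$M_\iota$; see~\cite[1.1 and 1.2]{BD}. The factor $A_\kappa$ acts through the
decomposition
\begin{equation}\label{blocks}
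\cH=M_\kappa\oplus\bigoplus_{\kappa w\iota\text{ reduced}}
E_\kappa\otimes_B(E_w^\circ\otimes_BM_\iota).
\end{equation}
We call such representations \emph{free}. Direct sums of free representations
are free. There is a faithful free representation: take a single nonzero
$M_\iota=E_\iota\otimes_BH$ with $H$ faithful, which gives the defining Hilbert
module of $A$ tensored with $H$.

Grade $\cH$ by the length of $w$. Let $P_l$ be the projection onto degree $l$,
with $P_l=0$ for $l<0$. Every $x\in\omega$ is a sum $x_{-1}+x_0+x_1$ of
contractions, where $x_i$ changes degrees by $i$.

Choose $L_\iota\subseteq K_\iota$ realizing
$d_{A_\iota}(\omega_\iota\cup F_0,\eps_0)$, and let $K$ be the free representation
built from the $K_\iota$. Define graded subspaces of $K$ by
\[ L^0=\bigoplus_\iota L_\iota,\qquad
L^{j+1}=L^j+\sum_{x\in\omega}\sum_{i=-1}^1x_iL^j. \]
The dimension of $L=L^m$ is at most the right side of~\eqref{rank}. We now map an
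arbitrary free representation $\cH$ into $L\otimes X$, in three stages.

\smallskip
(i) \emph{There is a degree preserving contraction $W_0:\cH\to L\otimes X$ which
is isometric in degree $0$ and satisfies $[W_0]_\omega\le5/m$.}

Take isometries $v_\iota:M_\iota\to L_\iota\otimes X$, with a common $X$, such that
$[v_\iota]_{\omega_\iota\cup F_0}\le\eps_0$. For $|w|=j\le m$ we recursively define
contractions
\[ v_{w\iota}:E_w^\circ\otimes_BM_\iota\to E_w^\circ\otimes_BK_\iota\otimes X
\quad\text{with}\quad[v_{w\iota}]_{F_j}\le\eps_j. \]
If $j<m$ and $\kappa w\iota$ is reduced, \eqref{chain} provides a lift
$v_{w\iota}\oplus v_{\kappa w\iota}$ of $v_{w\iota}$ along $\phi_\kappa$ such that
\[ [v_{w\iota}\oplus v_{\kappa w\iota}]_{\omega_\kappa\cup F_{j+1}}\le\eps_{j+1}. \]
Since $B$ preserves both summands, $[v_{\kappa w\iota}]_{F_{j+1}}\le\eps_{j+1}$, and
the recursion continues.

Let $U:\cH\to K\otimes X$ be the direct sum of the operators
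$(1-|w|/m)v_{w\iota}$ for $|w|\le m$, and zero in higher degrees. On
$M_\kappa$ it equals $v_\kappa$. On any other summand of~\eqref{blocks} it is
either zero or
\[ (1-|w|/m)(v_{w\iota}\oplus v_{\kappa w\iota})-\tfrac1m(0\oplus v_{\kappa w\iota}). \]
Thus $[U]_\omega\le3/m$.

Let $Q_j$ be the projection onto $L^j$, and let $q_j=Q_j-Q_{j-1}$, with
$Q_{-1}=0$. Since $\omega=\omega^*$ and $\omega L^j\subseteq L^{j+1}$, we have
$[x,Q_j]=q_{j+1}xq_j-q_jxq_{j+1}$ for $x\in\omega$. The $q_j$ are orthogonal, so
$g=\frac1m\sum_{j=0}^{m-1}Q_j$ satisfies $[g]_\omega\le2/m$. Also, $g$ preserves
degrees and is the identity on $L^0$. Take $W_0=(g\otimes1)U$.

\smallskip
The operator $T=(1-W_0^*W_0)^{1/2}$ preserves degrees and vanishes in degree $0$.
By (FC) there are universal constants $\eta_m\ge5/m$, tending to $0$, such that
$[T]_\omega\le\eta_m$.

\smallskip
(ii) \emph{For every $l\ge0$ there are a Hilbert space $X$ and a contraction
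$W_l:\cH\to L\otimes X$ which is isometric in degrees $\le l$ and satisfies
$[W_l]_\omega\le(3l+1)\eta_m$.}

Let $\cH'$ be the free representation built from
$M'_\lambda=E_\lambda\otimes_B\bigoplus_{\iota\ne\lambda}M_\iota$. Define
$S:\cH\to\cH'$ to be zero in degree $0$, and elsewhere to be the isometry given by
\[ E_{w\lambda}^\circ\otimes_BM_\iota
=E_w^\circ\otimes_B(E_\lambda^\circ\otimes_BM_\iota)
\subseteq E_w^\circ\otimes_BM'_\lambda. \]
It lowers degrees by one. For a fixed $\kappa$, extend this isometry to an
isometry $\widetilde S$ on $\cH\ominus M_\kappa$, using the inclusions
$M_\iota=B\otimes_BM_\iota\subseteq M'_\kappa$ for $\iota\ne\kappa$.
By~\eqref{blocks}, $\widetilde S$ intertwines the actions of $A_\kappa$. Hence
\begin{equation}\label{shift}
(xS-Sx)(1-P_0)=\widetilde SP_0x(1-P_0)\qquad(x\in A_\kappa).
\end{equation}
As $P_0T=0$, this gives $\|(xS-Sx)T\|=\|P_0[x,T]\|\le\eta_m$ for $x\in\omega$.
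Therefore $[ST]_\omega\le2\eta_m$.

We argue by induction on $l$, for all free representations at once. Let
$W'_{l-1}$ be the operator for $\cH'$, and put
\[ W_l\zeta=W_0\zeta\oplus W'_{l-1}ST\zeta\in L\otimes(X\oplus X'). \]
Then $\|W_l\zeta\|^2\le\|W_0\zeta\|^2+\|T\zeta\|^2=\|\zeta\|^2$, with equality if
$\zeta$ lies in degrees $\le l$. Moreover
$[W_l]_\omega\le[W'_{l-1}]_\omega+3\eta_m$. This proves~(ii).

\smallskip
(iii) \emph{For every $k\ge1$ there is an isometry $V$ from $\cH$ into the part of
degree $\le k$ of a free representation, with $[V]_\omega\le3/\sqrt k$.}

For $t\ge1$, let $S_t:\cH\to\cH^{[t]}$ be the composition of $t$ successive
operators $S$. For $t\le0$, let $\cH^{[t]}=\cH$ and $S_t=1$. In degrees $>t$, the
contraction $S_t$ is isometric and, by~\eqref{shift}, satisfies $xS_t=S_tx$ for
$x\in\omega$. Put $R_t=P_{t+1}+\dots+P_{t+k}$ and
\[ V\zeta=k^{-1/2}(S_tR_t\zeta)_{t\in\ZZ}\in\bigoplus_{t\in\ZZ}\cH^{[t]}. \]
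This is an isometry with range in degrees $\le k$. We have
$(xV-Vx)\zeta=k^{-1/2}(S_t[x,R_t]\zeta)_t$ and
\[ [x,R_t]=x_1(P_{t+k}-P_t)+x_{-1}(P_{t+1}-P_{t+k+1}). \]
Summing squares over $t$ gives $\|xV-Vx\|\le2\sqrt{2/k}$. This proves~(iii).

\smallskip
Now choose $k$, and then $m$, so that $3/\sqrt k+(3k+1)\eta_m\le\delta/2$. Apply
(iii) to a faithful $\cH$, and apply (ii) with $l=k$ to the target of $V$. Then
$W_kV$ is an isometry into $L\otimes X$ with $[W_kV]_\omega\le\delta/2$. As in
Step~1, $\rcp(\omega,\delta)\le\dim L$, and~\eqref{rank} follows.

\step{Step 4. The entropy bound.}
Fix $\delta>0$ and take $m$ from Step~3. Let
$\omega=\bigcup_{\iota\in J_0}\omega_\iota$, where $J_0$ is finite and nonempty and
each $\omega_\iota\subseteq A_\iota$ is a finite self--adjoint set of contractions.
Set $\omega_\iota=\emptyset$ for $\iota\notin J_0$. For
$\kappa\in J_\infty=\bigcup_{j\in\ZZ}\sigma^j(J_0)$, put
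\[ \omega_{\kappa,n}=\bigcup_{0\le j<n}\alpha^j(\omega_{\sigma^{-j}(\kappa)}),\qquad
\Omega_\kappa=\bigcup_{j\in\ZZ}\alpha^j(\omega_{\sigma^{-j}(\kappa)}). \]
These are subsets of $A_\kappa$, and
$\alpha(\Omega_\kappa)=\Omega_{\sigma(\kappa)}$. For finite $G\subseteq B$, let
$\widetilde G=\bigcup_{j\in\ZZ}\beta^j(G)$, which is precompact by~(a).

We claim that for every finite $G\subseteq B$ and every $\eta>0$, a single
$(F,\eps)$, with $F$ finite and $\eps>0$, controls
$(\Omega_\kappa\cup\widetilde G,\eta)$ for all $\kappa\in J_\infty$. Let
$\iota\in J_0$. If $\iota$ is periodic, then $\Omega_\iota\cup\widetilde G$ is the
$\gamma_\iota$--orbit of a finite set, and it is controlled by~(b). Otherwise
$\Omega_\iota$ is finite, and $\Omega_\iota\cup\widetilde G$ is controlled by
Step~2. Choose $(F',\eps')$ that works for all $\iota\in J_0$. Applying
$\alpha^j$, we see that $(\beta^j(F'),\eps')$ works for $\sigma^j(\iota)$. The
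claim follows on taking $\eps=\eps'/3$ and letting $F$ be a finite $\eps$--net in
$\widetilde{F'}$.

Start with $(F_m,\eps_m)=(\emptyset,1/m)$ and apply the claim $m$ times,
decreasing the $\eps_j$ if necessary. We obtain $(F_j,\eps_j)$, independent of $n$,
that satisfy~\eqref{chain} for all the sets $\omega_{\kappa,n}$. With
$J_n=\bigcup_{0\le j<n}\sigma^j(J_0)$ for $n\ge1$, the estimate~\eqref{rank} gives
\[ \rcp(\omega^{(n)},\delta)\le(1+3n|\omega|)^m
\sum_{\kappa\in J_n}d_{A_\kappa}(\omega_{\kappa,n}\cup F_0,\eps_0). \]
The sum has at most $n|J_0|$ terms. If $\kappa=\sigma^j(\iota)$ with
$\iota\in J_0$ not periodic, the corresponding term is at most
$d_{A_\iota}(\Omega_\iota\cup\widetilde{F_0},\eps_0)$. This number is finite and
independent of $j$ and $n$. Only finitely many $\kappa\in J_\infty$ are periodic,
and for such a $\kappa$, of period $p$,
\[ \omega_{\kappa,n}\cup F_0\subseteq
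\bigcup_{0\le i\le n/p}\gamma_\kappa^i(\omega_{\kappa,p}\cup F_0). \]
By Step~1, the corresponding term has exponential growth rate at most
$\HT(\gamma_\kappa)/p$. This proves~\eqref{formula}.
\end{proof}

We turn to special cases. An almost periodic automorphism of an exact
C$^*$--algebra has entropy zero by Step~1, and its orbits of finite sets are
controlled by Step~2. We therefore obtain the following extension
of~\cite[Theorem 1]{D2}.

\begin{corollary}\label{ap}
Let $\alpha$ be constructed as in Theorem~\ref{main}. If $\beta$ and all the
$\gamma_\iota$, $\iota\in I_{\rm per}$, are almost periodic, then $\HT(\alpha)=0$.
\end{corollary}

A \emph{free permutation} arises when all the $(A_\iota,\phi_\iota)$ are copies of
one pair and each $\alpha_\iota$ is the identity between copies. Then $\beta$ and
the $\gamma_\iota$ are identity maps. This settles~\cite[Question 11]{D2}.

\begin{corollary}\label{zefp}
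Let $(D,\psi)$ be a pair over any unital exact C$^*$--algebra $B$. Every free
permutation of a reduced free product of copies of $(D,\psi)$ has entropy zero.
That is, $(D,\psi)$ has the ZEFP property of~\cite{D2}.
\end{corollary}

Condition~(b) also holds for many $\gamma_\iota$ that are not almost periodic.
Since (a) is automatic when $\dim B<\infty$, the first example below recovers the
theorem~\eqref{max} of~\cite{BDS}.

\begin{examples}\label{ex}
Condition {\rm(b)} holds at $\iota$ in each of the following cases.
\begin{itemize}
\item[(i)] $B$ is finite dimensional.
\item[(ii)] $(A_\iota,\phi_\iota,\gamma_\iota)
=(C\otimes D,\,f\otimes\psi,\,\gamma'\otimes\gamma'')$, where $f$ is a state of
$C$, $(D,\psi)$ is a pair over $B$, and $\gamma''$ is almost periodic.
\item[(iii)] $A_\iota=C^*_r(\Gamma)$ and $B=C^*_r(\Lambda)$ for groups
$\Lambda\subseteq\Gamma$, with the canonical expectation; $\gamma_\iota$ comes from
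an automorphism of $\Gamma$; and $S^l\cap\Lambda$ is finite for all $l$ whenever
$S$ is the orbit of a finite subset of $\Gamma$.
\end{itemize}
\end{examples}

\begin{proof}
In case~(i) every bounded set is controlled. Let $F$ be a basis of $B$. If $[y]_F$
is small, then $y$ is close to the $B$--linear contraction $y'=\int uyu^*\,du$,
the integral being over the unitary group of $B$. The lift $y\oplus(1\otimes y')$
is then equally close to the $A_\iota$--linear operator $1\otimes y'$.

For~(ii), if $Y$ is a lift along $\psi$, then $1_{L^2(C,f)}\otimes Y$ is a lift
along $f\otimes\psi$. Its commutator with $c\otimes d$ has norm at most
$\|c\|\,\|dY-Yd\|$. Approximate the given finite set by sums of elementary
tensors, and apply Step~2 to $D$.

For~(iii), let $S\subseteq\Gamma$ be any symmetric set containing $1$. For a coset
$c\in\Gamma/\Lambda$, let $|c|$ be the least $l\ge0$ such that $S^l$ meets $c$, or
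$\infty$ if there is none. Choose representatives $t(c)\in c$, with
$t(c)\in S^{|c|}$ when $|c|<\infty$. Then
$E_\iota\otimes_BH=\bigoplus_ct(c)\otimes H$, and
$Y=\bigoplus_c\max(0,1-|c|/m)\,y$ is a lift of $y$. An element $g\in S$ maps the
summand at $c$ to the summand at $gc$ by means of $t(gc)^{-1}g\,t(c)\in\Lambda$.
The weights at $c$ and $gc$ differ by at most $1/m$. Unless both vanish,
$t(gc)^{-1}g\,t(c)$ lies in $S^{2m}$. Hence
\begin{equation}\label{group}
(S^{2m}\cap\Lambda,\ \eps)\quad\text{controls}\quad(S,\ \eps+1/m).
\end{equation}
Since $\Gamma$ spans a dense subspace of $A_\iota$, condition~(b) follows.
\end{proof}

The estimate~\eqref{rank} applies also to certain amalgams of positive entropy.

\begin{proposition}\label{dyn}
Let $\alpha$ be constructed as in Theorem~\ref{main}, with $\sigma=\id$ and $\beta$
arbitrary. Suppose that for every $\iota$, every finite $\omega\subseteq A_\iota$
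and every $\delta>0$, there are a finite $F\subseteq B$ and $\eps>0$ such that
$(F^{(n)},\eps)$ controls $(\omega^{(n)},\delta)$ for all $n$. Then
$\HT(\alpha)=\sup_\iota\HT(\alpha_\iota)$.

The hypothesis holds if $A_\iota=C^*_r(\Gamma_\iota)$ and $B=C^*_r(\Lambda)$ with
the canonical expectations, the $\alpha_\iota$ come from group automorphisms, and
there are equivariant group retractions $r_\iota:\Gamma_\iota\to\Lambda$.
\end{proposition}

\begin{proof}
Given finitely many sets $\omega_\iota$ as in Step~3, apply the hypothesis $m$
times. This yields $(F_j,\eps_j)$ such that, for every $n$, the pairs
$(F_j^{(n)},\eps_j)$ satisfy~\eqref{chain} for the sets $\omega_\iota^{(n)}$.
By~\eqref{rank},
\[ \rcp(\omega^{(n)},\delta)\le(1+3n|\omega|)^m
\sum_\iota d_{A_\iota}\bigl((\omega_\iota\cup F_0)^{(n)},\eps_0\bigr). \]
Together with Step~1 and monotonicity, this gives the formula. In the group case,
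$(S^{(n)})^{2m}\cap\Lambda\subseteq(r_\iota(S)^{(n)})^{2m}$ for every finite
symmetric set $S\ni1$. So~\eqref{group} shows that $(r_\iota(S)^{(n)},\eps/2m)$
controls $(S^{(n)},\eps+1/m)$.
\end{proof}

Our next aim is to show that the hypotheses of Theorem~\ref{main} are sharp. We
first need a way to recognize sets that are not controlled.

\begin{lemma}\label{compact}
If $\Omega\subseteq D$ is $\psi$--controlled and $l\ge1$, then the set
\[ \Sigma=\{\psi(a_1\cdots a_l)\mid a_1,\dots,a_l\in\Omega\} \]
is precompact.
\end{lemma}

\begin{proof}
Let $\delta>0$. Apply the Leibniz rule to a lift and compress to the first
summand. This gives a finite $F\subseteq B$ and $\eps>0$ such that
$[y]_\Sigma\le\delta$ for every contraction $y$ between representations of $B$ with
$[y]_F\le\eps$.

Let $Z$ be the state space of $B$, and consider the conditional expectation
$C(Z,B)\to C(Z)$ that sends $x$ to the function $f\mapsto f(x(f))$. Regard $F$ as a
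set of constant functions. By Step~2, some $(G,\eps')$, with $G\subseteq C(Z)$
finite, controls $(F,\eps)$. The character of $C(Z)$ at $f$ induces the GNS
representation $L^2(B,f)$, with cyclic vector $\xi_f$. Suppose that
$|g(f)-g(f')|\le\eps'$ for all $g\in G$. Then the identity of $\CC$ lifts to a
contraction $y:L^2(B,f)\to L^2(B,f')$ with $y\xi_f=\xi_{f'}$, $y^*\xi_{f'}=\xi_f$
and $[y]_F\le\eps$. For $b\in\Sigma$ we get
\[ |f'(b)-f(b)|=|\langle(by-yb)\xi_f,\xi_{f'}\rangle|\le\delta. \]
Thus $\Sigma$ is a bounded equicontinuous family of functions on $Z$. Since
$\|b\|\le2\sup_f|f(b)|$, the Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

The next proposition says that one further free factor can turn any failure of
control into arbitrarily fast growth of the rank.

\begin{proposition}\label{lower}
Let $B$ be separable and let $(C,\chi)$ be a pair over $B$. Let
$\Omega_1\subseteq\Omega_2\subseteq\cdots$ be finite self--adjoint sets of
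contractions in $C$ whose union $\Omega$ is not $\chi$--controlled. Let $(R_n)$ be
any sequence of positive numbers. Then there are a pair $(D,\psi)$ over $B$, a
finite set of contractions $\omega_D\subseteq D$ and $\delta'>0$ such that, in the
reduced free product of $(C,\chi)$ and $(D,\psi)$,
\[ \rcp\bigl((\Omega_n\cup\omega_D)^\sharp,\delta'\bigr)\ge R_n
\quad\text{for infinitely many }n. \]
\end{proposition}

\begin{proof}
We use several times that the sum of an exact C$^*$--subalgebra and an exact ideal
is exact. Indeed, it is a quotient of a split extension of exact algebras, and
exactness passes to split extensions and to quotients (see~\cite{BO}).

\step{Symmetries without good lifts.}
Fix $\delta_0>0$ such that no $(F,\eps)$, with $F$ finite and $\eps>0$, controls
$(\Omega,\delta_0)$. Call a contraction $y:H\to H'$ \emph{bad} if it has no lift $Y$
with $[Y]_\Omega\le\delta_0$. By separability there are bad contractions $y_k$ with
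$\|by_k-y_kb\|\to0$ for all $b\in B$.

For fixed $H$ and $H'$, the contractions that are not bad form a compact set in the
weak operator topology. Multiplying $y_k$ on the right by a suitable member of a
quasicentral approximate unit of the compact operators, we may therefore assume
that $y_k$ is compact. By weak compactness again, there are $n_1<n_2<\cdots$ such
that $y_k$ has no lift $Y$ with $[Y]_{\Omega_{n_k}}\le\delta_0$.

Let $H_k$ be the direct sum of the domain and codomain of $y_k$, and consider the
self--adjoint unitary
\[ s_k=\begin{pmatrix}(1-y_k^*y_k)^{1/2}&y_k^*\\
y_k&-(1-y_ky_k^*)^{1/2}\end{pmatrix}\in\cL(H_k). \]
By (FC), $\|[s_k,b]\|\to0$ for $b\in B$. The lower left corner of a lift of $s_k$ is
a lift of $y_k$, so
\begin{equation}\label{nolift}
s_k\text{ has no lift }Y\text{ with }[Y]_{\Omega_{n_k}}\le\delta_0.
\end{equation}
Moreover, $s_k$ belongs to the exact algebra $C_k$ that is the sum of $\cK(H_k)$ and
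the diagonal image of $B\oplus B$. Put $p_k=(1+s_k)/2$.

\step{Construction of $D$.}
Let $h(t)=\max(-1,\min(1,t))$ on $[-5,5]$. Choose $\delta\in(0,1)$ so that (FC)
holds for $h$ with $\eps=\delta_0$ and $\eta=52\delta$.

The group $\Gamma=SL_3(\ZZ)$ has property~(T); see~\cite{BHV}. Hence there is a
finitely supported probability measure $\mu$ on $\Gamma$, with $\mu(1)>0$, such that
in every unitary representation $\sum_g\mu(g)g$ is within $\delta$ of the projection
onto the invariant vectors. (Take a high convolution power of a lazy symmetric
generating measure.) The actions of $\Gamma$ on the projective planes over prime
fields yield irreducible representations of arbitrarily large finite dimension.
Choose irreducible unitary representations $\rho_k$ on $\CC^{N_k}$ with
$\delta^2N_k\ge R_{n_k}$.

Let $Q=\prod_kC_k\otimes M_{N_k}$, and let $Q_0$ be the ideal of sequences tending
to zero, which is exact. In $Q$, put
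\[ \bar b=(b\otimes1)_k\quad(b\in B),\qquad p=(p_k\otimes1)_k,\qquad
\rho(g)=(1\otimes\rho_k(g))_k. \]
Let $\Delta=\{(g,z)\mid\mu(g)>0,\ z\in\CC,\ z^3=1\}$ and let $o=(1,1)\in\Delta$. For
$\lambda=(g,z)\in\Delta$, define the unitary
\[ U_\lambda=z\,p\rho(g)+(1-p). \]
These unitaries commute with $\bar B$ modulo $Q_0$, and $U_o=1$. Let
$U=\diag(U_\lambda)\in M_\Delta(Q)$. The algebra
\[ D_0=U\,M_\Delta(\bar B+Q_0)\,U^* \]
is exact and contains $\bar B\otimes1$. It also contains
$q_\lambda=1\otimes e_{\lambda\lambda}$ and $f_\lambda=U_\lambda\otimes e_{\lambda o}$.
Let $\omega_D=\{q_\lambda,f_\lambda\mid\lambda\in\Delta\}$.

Take a faithful representation $K_1$ of $D_0$, and form the Hilbert $B$--module
$\cE=B\oplus(K_1\otimes B)$. Define
\[ D=\bigl(B\oplus(D_0\otimes1)\bigr)+\cK(\cE)\subseteq\cL(\cE). \]
This algebra is exact. Embed $B$ in $D$ by letting $b$ act by left multiplication
on the first summand and by $\bar b\otimes1\in D_0$ on the second. Compression to
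the first summand is a conditional expectation $\psi:D\to B$. Its GNS module is
$\cE$, because $D\supseteq\cK(\cE)$. So $(D,\psi)$ is a pair over $B$. We regard
$D_0$ as a subalgebra of $D$, with unit $e=0\oplus1$.

Let $A$ now denote the reduced free product of $(C,\chi)$ and $(D,\psi)$. The
projection $e$ commutes with $B$ and has $\psi(e)=0$. In the Hilbert module defining
$A$, its range therefore lies in the sum of the tensor products whose first letter
comes from $D$. It follows that $eae=0$ for $a\in\ker\chi$, that is,
\begin{equation}\label{jones}
eae=\chi(a)e\qquad(a\in C).
\end{equation}
Write $E=L^2(C,\chi)$, and let $P$ denote the projection onto the first summand of
any space $E\otimes_BH$. Let $M$ be a representation of $A$. By~\eqref{jones}, the
formula $\hat a\otimes\zeta\mapsto a\zeta$ defines a $C$--linear isometry
$i_\lambda:E\otimes_Bq_\lambda M\to M$, and $i_\lambda P=q_\lambda i_\lambda$.

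\step{The lower bound.}
Fix $k$, and write $n=n_k$ and $N=N_k$. We show that
$d_A(\Omega_n\cup\omega_D,\delta)>\delta^2N$. By~\eqref{compare}, this proves the
proposition with $\delta'=\delta^2/16$. Suppose instead that this quantity is
realized by $L\subseteq K$ with $r=\dim L\le\delta^2N$.

Every representation of a C$^*$--subalgebra is contained in the restriction of a
representation of the whole algebra. Thus $eK\subseteq K_0\otimes\CC^\Delta$, as
representations of $D_0$, for some representation $K_0$ of $Q$. In particular, each
$q_\lambda K$ is identified with a $B$--invariant subspace of $K_0$. Likewise, let
$H=H_k\otimes\CC^N$, a representation of $Q$, and choose a representation $M$ of $A$
containing the representation $H\otimes\CC^\Delta$ of $D_0$. Take an isometry
$V:M\to L\otimes X$ with $[V]_{\Omega_n\cup\omega_D}\le\delta$.

The operators $(i_\lambda^*\otimes1)Vi_\lambda$ give contractions
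\[ V_\lambda:E\otimes_BH\to E\otimes_BK_0\otimes X,\qquad
[V_\lambda]_{\Omega_n\cup\{P\}}\le\delta. \]
The corner $v_\lambda=PV_\lambda P:H\to K_0\otimes X$ is the $(\lambda,\lambda)$ entry
of the restriction of $eV$ to $H\otimes\CC^\Delta$. Put $v=v_o$. Its range lies in
$q_oL\otimes X$. Since $V$ intertwines $q_o$ and $f_\lambda$ up to $\delta$,
\begin{equation}\label{vs}
\|v^*v-1\|\le\delta,\qquad\|v_\lambda-U_\lambda vU_\lambda^*\|\le\delta.
\end{equation}

For $\lambda=(g,z)$, let $c_\lambda=\mu(g)/3$ if $g\ne1$, and let
$c_\lambda=(\mu(1)+\bar z)/3$ if $g=1$. Then $\sum_\lambda|c_\lambda|\le2$. Summing
over the cube roots of unity, we find
\begin{equation}\label{average}
\sum_\lambda c_\lambda U_\lambda vU_\lambda^*=v(1-p)+w,\qquad\text{where }
w=\sum_g\mu(g)\,\rho(g)\,pvp\,\rho(g)^*.
\end{equation}
Let $\tr$ be the normalized trace of $M_N$. We claim that
\begin{equation}\label{gap}
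\|(\id\otimes\tr)(v^*w)\|\le2\delta.
\end{equation}

Give the operators $T:\CC^N\to K_0\otimes X$ the Hilbert space norm
$\|T\|_2=\tr(T^*T)^{1/2}$. The group $\Gamma$ acts unitarily on them by
$T\mapsto\rho(g)T\rho_k(g)^*$. Let $\Pi$ be the projection onto the invariant
vectors. An invariant unit vector $T$ is an isometry, by Schur's lemma. The partial
trace $\tau$ of $TT^*$ over $X$ is a positive operator on $K_0$ of trace $N$. It
commutes with $\rho(\Gamma)$ and is supported in the $\rho_k$--isotypic subspace. Its
nonzero eigenvalues therefore have multiplicity at least $N$, so $\|\tau\|\le1$. If
$\pi$ is the projection onto $q_oL$, then
\[ \|(\pi\otimes1)T\|_2^2=\operatorname{Tr}(\pi\tau)/N\le r/N\le\delta^2. \]
Consequently $\|\Pi T'\|_2\le\delta\|T'\|_2$ for every $T'$ with range in
$q_oL\otimes X$.

For unit vectors $\xi,\zeta\in H_k$, put $T'=v(\zeta\otimes\cdot)$ and
$T''=pvp(\xi\otimes\cdot)$. Both have norm $\|\cdot\|_2$ at most $1$, and
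\[ |\langle(\id\otimes\tr)(v^*w)\xi,\zeta\rangle|
=\Bigl|\Bigl\langle\sum_g\mu(g)\,g\cdot T'',\,T'\Bigr\rangle\Bigr|
\le\delta+\|\Pi T'\|_2\le2\delta. \]
This proves~\eqref{gap}.

Since $E\otimes_BH=(E\otimes_BH_k)\otimes\CC^N$, we may define
\[ Y=(\id\otimes\tr)\Bigl(\sum_\lambda c_\lambda V_o^*V_\lambda\Bigr)
\in\cL(E\otimes_BH_k). \]
Then $\|Y\|\le2$ and $[Y]_{\Omega_n\cup\{P\}}\le4\delta$. We also have
$\|PV_o^*V_\lambda P-v^*v_\lambda\|\le\delta$. Together with \eqref{vs},
\eqref{average} and \eqref{gap}, this gives
\[ \|PYP-(1-p_k)\|\le4\delta+\delta+2\delta=7\delta. \]
The self--adjoint operator $Z=1-Y-Y^*$ therefore satisfies
\[ \|Z\|\le5,\qquad[Z]_{\Omega_n\cup\{P\}}\le8\delta,\qquad\|PZP-s_k\|\le14\delta. \]
So $Z'=s_k\oplus(1-P)Z(1-P)$ is within $22\delta$ of $Z$, and
$[Z']_{\Omega_n}\le52\delta$. Now $h(Z')$ is a lift of $s_k$, and
$[h(Z')]_{\Omega_n}\le\delta_0$ by the choice of $\delta$. This
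contradicts~\eqref{nolift}.
\end{proof}

Let $\alpha$ be constructed as in Theorem~\ref{main}, and let $(D,\psi)$ be a pair
over $B$. For $j\in\ZZ$, let $D_j$ be a copy of $D$, with $B$ embedded by
$\beta^{-j}$ and with expectation $\beta^j\circ\psi$. The identity maps
$D_j\to D_{j+1}$ extend $\beta$ and are compatible with the expectations. Adding the
$D_j$ to the family $(A_\iota)$, we obtain an automorphism $\alpha_D$ of a larger
free product. We say that $\alpha_D$ is obtained by \emph{adjoining the free shift of
$(D,\psi)$}. This operation does not affect (a), (b) or the right side
of~\eqref{formula}.

\begin{theorem}\label{converse}
Let $B$ be separable, and let $\alpha$ be constructed as in Theorem~\ref{main}. If
{\rm(a)} or {\rm(b)} fails, then there is a pair $(D,\psi)$ over $B$ with
$\HT(\alpha_D)=\infty$. If in addition $\beta=\id$, then also
$\HT(\alpha*\id_D)=\infty$.

Consequently, when the right side of~\eqref{formula} is finite, it equals
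$\HT(\alpha_D)$ for all pairs $(D,\psi)$ if and only if {\rm(a)} and {\rm(b)} hold.
\end{theorem}

\begin{proof}
If (a) fails, let $(C,\chi)=(B,\id)$ and $p=1$. Otherwise (b) fails at some $\iota$,
and we let $(C,\chi)=(A_\iota,\phi_\iota)$ and $p=p(\iota)$. In both cases there is a
finite self--adjoint set of contractions $\omega\subseteq C$ whose $\alpha^p$--orbit
is not $\chi$--controlled; in the first case this follows from Lemma~\ref{compact}.

Apply Proposition~\ref{lower} with $\Omega_n=\bigcup_{|j|\le n}\alpha^{pj}(\omega)$
and $R_n=e^{n^2}$. Let $\theta$ be $\alpha_D$, with $D$ identified with the copy of
index $0$, or let it be $\alpha*\id_D$. Then
\[ \theta^{pn}\bigl((\Omega_n\cup\omega_D)^\sharp\bigr)\subseteq
\bigcup_{0\le j\le2pn}\theta^j\bigl((\omega\cup\omega_D)^\sharp\bigr). \]
Hence $\HT(\theta)\ge\lim_nn^2/(2pn+1)=\infty$. The last assertion follows from this
and Theorem~\ref{main}.
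\end{proof}

\begin{corollary}\label{iff}
Let $B$ be separable and infinite dimensional. There are pairs $(A_1,\phi_1)$ and
$(A_2,\phi_2)$ over $B$, and an inner automorphism $\alpha_1$ of $A_1$ that preserves
$\phi_1$ and fixes $B$ pointwise, such that
\[ \HT(\alpha_1)=0\qquad\text{and}\qquad\HT(\alpha_1*\id_{A_2})=\infty. \]
Thus, for separable $B$, formula~\eqref{max} holds for all free products over $B$ if
and only if $\dim B<\infty$.
\end{corollary}

\begin{proof}
Choose pairwise orthogonal positive elements $c_1,c_2,\ldots\in B$ of norm one, and a
faithful state $f$ of $B$. Let $N=B\otimes(\cK+\CC1)$, where $\cK$ is the algebra of
compact operators with matrix units $(e_{kl})_{k,l\ge0}$. Let $\Theta:N\to B$ take
the $(0,0)$ entry. The elements
\[ w_k=c_k^{1/2}\otimes e_{00}+(1-c_k)^{1/2}\otimes e_{k0}\qquad(k\ge1) \]
satisfy $w_k^*w_l=\delta_{kl}\,1\otimes e_{00}$. So the $p_k=w_kw_k^*$ are orthogonal
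projections, and $\Theta(p_k)=c_k$.

Let $A_1=M_2(N\otimes B)$. Embed $B$ by $b\mapsto\diag(b\otimes1,1\otimes b)$, and put
$\phi_1(x)=(\Theta\otimes f)(x_{11})$. This is a conditional expectation onto $B$. Its
GNS representation is a tensor product of faithful representations, hence is
faithful. For every unitary $u\in N$, the automorphism
$\theta_u=\Ad\diag(1,u\otimes1)$ preserves $\phi_1$ and fixes $B$ pointwise.

Let $G_k$ be the compact group of unitaries $1+\sum_{l\le k}(z_l-1)p_l$, where
$|z_l|=1$. Let $\omega_1\subseteq\omega_2\subseteq\cdots$ be finite subsets of the unit
ball of $A_1$ with dense union. The set $\Sigma_k=\bigcup_{u\in G_k}\theta_u(\omega_k)$
is compact. Choose positive integers $n_k\ge k\,d_{A_1}(\Sigma_k,1/k)$ such that $2n_k$
divides $n_{k+1}$, and put
\[ t=1+\sum_k(e^{i\pi/n_k}-1)p_k,\qquad\alpha_1=\theta_t. \]
The sequence $n_k/k$ is nondecreasing and tends to infinity. If
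$n_k/k\le n<n_{k+1}/(k+1)$ and $0\le j<n$, then $t^j$ is within $\pi/k$ of $G_k$. Every
element of $\omega_k^{(n)}$ is then within $2\pi/k$ of $\Sigma_k$, so
\[ d_{A_1}(\omega_k^{(n)},14/k)\le d_{A_1}(\Sigma_k,1/k)\le n. \]
It follows that $\HT(\alpha_1)=0$.

Let $a=\bigl(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\bigr)\in A_1$. Then
\[ \phi_1\bigl(a^*\alpha_1^j(a)\bigr)=\Theta(t^j)=1+\sum_k(e^{i\pi j/n_k}-1)c_k. \]
A state that takes the value $1$ at $c_k$ vanishes at $c_l$ for $l\ne k$. It therefore
takes the value $-1$ at $\Theta(t^{n_k})$, and the value $1$ at $\Theta(t^{n_l})$ for
$l>k$. So $\{\Theta(t^j)\mid j\in\ZZ\}$ is not precompact. By Lemma~\ref{compact}, the
orbit of $\{a,a^*\}$ is not $\phi_1$--controlled. Theorem~\ref{converse}, applied to the
single factor $A_1$, now provides $(A_2,\phi_2)$.
\end{proof}

Proposition~\ref{lower} also answers~\cite[Question 1.1]{BDS}.

\begin{corollary}\label{split}
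There are a unital exact C$^*$--algebra $C$, an automorphism $\alpha$ of $C$ and an
$\alpha$--invariant ideal $\mathcal I$ with the following properties. The quotient map
has an equivariant $*$--homomorphic section, the automorphisms induced on $\mathcal I$
and on $C/\mathcal I$ have entropy zero, and $\HT(\alpha)=\infty$.
\end{corollary}

\begin{proof}
Let $\beta$ be the shift on $B=C(\ZZ\cup\{\infty\})$. It has entropy zero, since $\HT$
agrees with classical topological entropy on commutative algebras~\cite{V}. Let $q$ be
the indicator function of $\{0\}$, and let $\Omega_n=\{\beta^j(q)\mid|j|\le n\}$. By
Lemma~\ref{compact}, Proposition~\ref{lower} applies to the pair $(B,\id)$. Take $D$,
$\omega_D$ and $\delta'$ from it, with $R_n=e^{n^2}$.

Define $s:B\to\ell^\infty(\ZZ,D)$ by $s(b)(k)=\beta^k(b)$. Let
$\mathcal I=c_0(\ZZ)\otimes D$, let $C=s(B)+\mathcal I$, and let $\alpha(x)(k)=x(k+1)$.
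Then $C$ is exact, $C/\mathcal I\cong B$, and $s$ is an equivariant section. On
$\mathcal I$, the automorphism $\alpha$ is a restriction of $\beta^{\pm1}\otimes\id_D$.
It has entropy zero, because $\HT$ is subadditive on tensor products~\cite{Br}.

Identify $D$ with the direct summand of $C$ at $k=0$, and let
$\omega=\{s(q)\}\cup\omega_D^\sharp$, where $\omega_D^\sharp$ is formed in $D$. Every
element of $(\Omega_n\cup\omega_D)^\sharp=\Omega_n\cup\omega_D^\sharp\subseteq D$ is the
product of $1_D\in\omega$ and an element of $\bigcup_{|j|\le n}\alpha^j(\omega)$. By the
Leibniz rule and~\eqref{compare}, $d_C(\omega^{(2n+1)},\delta'/4)\ge e^{n^2}$ for
infinitely many $n$. Hence $\HT(\alpha)=\infty$.
\end{proof}

Separability was used in Proposition~\ref{lower} to make a single sequence $(s_k)$
commute asymptotically with all of $B$, which kept $D$ exact.

\begin{question}
Is there a nonseparable unital exact C$^*$--algebra $B$ over which~\eqref{max} always
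holds?
\end{question}

The expectation $\psi$ built in Proposition~\ref{lower} has faithful GNS representation,
but it is not itself faithful, and the proof relies on this through~\eqref{jones}.

\begin{question}
Suppose that $B$ is separable and infinite dimensional and has a faithful tracial state
$\tau$. Can the pairs in Corollary~\ref{iff} be chosen so that $\tau\circ\phi_1$ and
$\tau\circ\phi_2$ are faithful traces?
\end{question}

\end{document}
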